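\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
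\DeclareMathOperator{\ddiv}{div}

\title{A short proof of inversion of subadjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a generically exceptional log-canonical center of a complex projective pair $(X,\Delta)$. Eisenstein's inversion of subadjunction says that the adjoint ideal $\adj_Z(X,\Delta)$ restricts on $Z$ to the multiplier ideal of a generic Kawamata different on the normalization of $Z$, and that this multiplier ideal lies in the conductor. We derive the whole statement from the computation of one line bundle on a resolution of $Z$. The proof needs no Rees valuations, and it allows $X$ to be singular.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be an effective $\Q$-divisor on a smooth projective variety $X$. The multiplier ideal $\cJ(X,\Delta)$ cuts out the locus where $(X,\Delta)$ is not klt. If $\Delta=H+D$, with $H$ a smooth prime divisor that is not a component of $D$, then dropping the vanishing condition along $H$ enlarges $\cJ(X,\Delta)$ to an adjoint ideal. The restriction theorem identifies the quotient:
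\[0\to\cJ(X,\Delta)\to\adj_H(X,\Delta)\to\cJ(H,D|_H)\to0.\]

In \cite{Eis}, Eisenstein replaces $H$ by a subvariety $Z$ of any codimension that is a generically exceptional log-canonical center of $(X,\Delta)$. Such a $Z$ is the center of exactly one divisor $E$ of discrepancy $-1$, and dropping the condition along $E$ defines $\adj_Z(X,\Delta)$. The role of $D|_H$ is played by a \emph{Kawamata different}. This is a $\Q$-divisor $\Delta_{Z^n}$ on the normalization $\nu:Z^n\to Z$, built as in \cite{Kaw98}, with
\[K_{Z^n}+\Delta_{Z^n}\sim_\Q\nu^*(K_X+\Delta+\epsilon A)|_Z\]
for an ample divisor $A$ and a rational $\epsilon>0$. We reprove the main result of \cite{Eis}, which is the case of smooth $X$ in the following statement.

\begin{theoremnonum}[Theorem \ref{main}]
Let $X$ be a normal projective variety, let $\Delta$ be an effective $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier, and let $Z$ be a generically exceptional log-canonical center of $(X,\Delta)$. For every generic Kawamata different $\Delta_{Z^n}$:
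\begin{enumerate}
\item $\cJ(Z^n,\Delta_{Z^n})$ lies in the conductor of $\nu$, and so is also an ideal of $\cO_Z$;
\item $\adj_Z(X,\Delta)\cdot\cO_Z=\cJ(Z^n,\Delta_{Z^n})$;
\item restriction of functions gives an exact sequence
\[0\to\cJ(X,\Delta)\to\adj_Z(X,\Delta)\to\cJ(Z^n,\Delta_{Z^n})\to0.\]
\end{enumerate}
\end{theoremnonum}

Of the three conditions that define ``generic'' in \cite{Eis}, we discard the two that concern Rees valuations. The third has to be read as a klt condition, which is how it is arranged and used there; see Remark \ref{compare}.

Here is the idea. Adjunction gives a $\Q$-divisor $R$ on $E$. The different is built from the discriminant $B_R$ of a map $f:(E,R)\to W$ to a resolution of $Z$. We show that
\[f_*\cO_E(-\fl R)=\cO_W(-\fl{B_R}).\]
Indeed, the left side is a line bundle, so it can be computed in codimension one, where the formula is a restatement of the definition of $B_R$. Pushed down to $Z$, the left side becomes the restricted adjoint ideal and the right side becomes the multiplier ideal. The first is contained in $\cO_Z$ and the second is an $\cO_{Z^n}$-module, which accounts for the conductor.

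The proof in \cite{Eis} starts from the same exact sequence as ours. It goes on to embed $Z^n$ in a blow-up of $X$, apply vanishing a second time, use a lemma on local sections, prove integral closedness, pass to Rees valuations, and establish two inclusions separately. None of this is needed here. Besides local vanishing, our one substantial input is the classical local freeness of direct images of canonical sheaves, whose unipotent case already underlies the existence of the different. It takes care of the divisors on $E$ with image of codimension at least two in $W$. These are not examined in Step 3 of the proof of \cite[Theorem 4.1]{Eis}, and Example \ref{contracted} shows that they do require an argument. If $W$ is high enough, local vanishing alone suffices (Remark \ref{high}).

The tools come from earlier work. The exact sequence in Step 1 is used by Kawamata in \cite{Kaw98}, and so is the device of splitting a line bundle off the direct image of the canonical sheaf of a cyclic cover. The formula displayed above is a version for ideals of Ambro's comparison between the singularities of a fibration and of its discriminant \cite{Amb}. For arbitrary log-canonical centers, Hacon \cite{Hac} and Fujino--Hashizume \cite{FH} prove inversion of adjunction by methods that rely on the minimal model program; their main statements concern classes of singularities and loci, not ideals. For quasi-log schemes, an analog of (1) is in \cite[Theorem 1.1]{FL} and \cite[Theorem 1.9]{FujCone}, and the ideal defined by the discriminant is studied in \cite{FujQlog}. We know of no proof of the theorem itself other than the one in \cite{Eis}.

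All varieties are defined over $\C$.

\section{The center and its adjoint ideal}

Let $\Gamma$ be a $\Q$-divisor on a normal variety $V$ with $K_V+\Gamma$ $\Q$-Cartier. For a log-resolution $\mu:V'\to V$, the sheaf
\[\cJ(V,\Gamma)=\mu_*\cO_{V'}(\lceil K_{V'}-\mu^*(K_V+\Gamma)\rceil)\subseteq\C(V)\]
does not depend on $\mu$ \cite[Chapter 9]{Laz}. In general it is a fractional ideal. If $\Gamma\geq0$ it is an ideal, and it equals $\cO_V$ exactly when $(V,\Gamma)$ is klt. We write $\{\Gamma\}=\Gamma-\fl\Gamma$.

\begin{setup}\label{setup}
Let $X$ be a normal projective variety and $\Delta$ an effective $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. Let $Z\subseteq X$ be a \emph{generically exceptional log-canonical center}: the pair is log-canonical at the generic point of $Z$, and exactly one divisor $E$ over $X$ has center $Z$ and discrepancy $-1$. Let $\nu:Z^n\to Z$ be the normalization. Given a projective log-resolution $g:Y\to X$ on which $E$ appears, write
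\[K_Y+E+\Delta'=g^*(K_X+\Delta),\qquad R=\Delta'|_E=\sum_F r_FF,\]
where $F$ runs over the prime divisors of $E$.
\end{setup}

By adjunction, $K_E+R\sim_\Q g^*(K_X+\Delta)|_E$. Since $E+\Delta'$ has simple normal crossings support, so does $R$, and $\fl R=\fl{\Delta'}|_E$. Moreover,
\begin{equation}\label{horizontal}
r_F<1\quad\text{whenever }g(F)=Z.
\end{equation}
Indeed, $r_F\leq1$ by log-canonicity at the generic point of $Z$. If $r_F=1$, then blowing up $F$ in $Y$ would give a second divisor with center $Z$ and discrepancy $-1$.

\begin{definition}
The \emph{adjoint ideal} is $\adj_Z(X,\Delta)=g_*\cO_Y(-\fl{\Delta'})$.
\end{definition}

This is an ideal of $\cO_X$, because the components of $\Delta'$ with negative coefficient are $g$-exceptional. It is independent of $g$, since a nonzero regular function $u$ on an open set $U$ is a section of it if and only if
\begin{equation}\label{valuative}
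\ord_Gu+a(G;X,\Delta)>-1\quad\text{for every divisor $G\neq E$ over $U$.}
\end{equation}
Sufficiency is seen by taking $G$ on $Y$. Conversely, if $u$ is a section, then over $U$ we have $E+\Delta'-\ddiv(g^*u)\leq E+\{\Delta'\}$, and $(Y,E+\{\Delta'\})$ is plt by \cite[Corollary 2.31]{KM}.

\section{The discriminant and the Kawamata different}

We recall the construction of \cite[Section 3]{Eis}, keeping only the data that we use.

\begin{definition}\label{model}
A \emph{model} consists of a log-resolution $g$ as in Setup \ref{setup}, a factorization
\[E\xrightarrow{\ f\ }W\xrightarrow{\ h\ }Z^n\xrightarrow{\ \nu\ }Z\]
of $g|_E$ with $W$ smooth and projective and $h$ birational, and a reduced divisor $B$ on $W$. These must satisfy the standard normal crossings assumptions of \cite{KolCBF}:
\begin{enumerate}
\item[(a)] $B$ and $\Supp R\cup f^{-1}(B)$ have simple normal crossings;
\item[(b)] $E$ and all intersections of components of $R$ are smooth over $W\setminus B$.
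\end{enumerate}
We put $\pi=\nu\circ h$. The \emph{discriminant} of the model is $B_R=\sum_Pb_PP$, where $P$ runs over the prime divisors of $W$ and
\begin{equation}\label{discriminant}
b_P-1=\max_{f(F)=P}\frac{r_F-1}{m_F},\qquad m_F=\ord_F(f^*P).
\end{equation}
\end{definition}

By (b), $B_R$ is supported on $B$. By (a) and \eqref{horizontal}, $1-b_P$ is the log-canonical threshold of $f^*P$ with respect to $(E,R)$ over the generic point of a component $P$ of $B$. So $B_R$ is the divisor with the same name in \cite{Eis}.

\begin{definition}\label{different}
Fix a model, an ample divisor $A$ on $X$, and a rational $\epsilon>0$. Let $J_\epsilon$ be an effective $\Q$-divisor on $W$ with
\[K_W+B_R+J_\epsilon\sim_\Q\pi^*(K_X+\Delta+\epsilon A)|_Z.\]
Then $\Delta_{Z^n}=h_*(B_R+J_\epsilon)$ is a \emph{Kawamata different}. It is \emph{generic} if $(W,\{B_R\}+J_\epsilon)$ is klt.
\end{definition}

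As $h$ is birational, every principal divisor on $W$ is the pull-back of one on $Z^n$. Hence $K_W+B_R+J_\epsilon=h^*N$ for some $\Q$-Cartier divisor $N$. Pushing forward gives $N=K_{Z^n}+\Delta_{Z^n}$. This divisor is therefore $\Q$-Cartier, and
\begin{equation}\label{crepant}
K_W+B_R+J_\epsilon=h^*(K_{Z^n}+\Delta_{Z^n}).
\end{equation}

\begin{remark}\label{existence}
The theorem concerns a given different, so its proof does not depend on how one is found. We recall the method nonetheless. Models exist by generic smoothness and resolution of singularities. Kawamata's positivity theorem (\cite[Theorem 2]{Kaw98}, \cite[Theorem 8.5.1]{KolCBF}) says that $\pi^*(K_X+\Delta)|_Z-K_W-B_R$ is nef provided that $f_*\cO_E(-\fl R)$ has rank one, which Step 1 below verifies. Adding $\epsilon\pi^*A$ gives a big and nef class. By Kodaira's lemma it is represented by $H_\delta+\delta C$ for all small rational $\delta>0$, with $C\geq0$ fixed and $H_\delta$ ample. Since $(W,\{B_R\})$ is klt, $J_\epsilon=H_\delta+\delta C$ gives a generic different when $\delta$ is small and $H_\delta$ is general with small coefficients.
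\end{remark}

\begin{remark}\label{compare}
The resolutions constructed in \cite[Claim 3.4]{Eis} are models; condition (b) is arranged in the first step of that construction. In \cite[Definition 3.5]{Eis}, besides the two conditions on Rees valuations, $J_\epsilon$ is asked to be general, and this is recorded as $\fl{B_R+J_\epsilon}=\fl{B_R}$. When $B_R+J_\epsilon$ has simple normal crossings support, this equality is equivalent to our klt condition. In general the klt condition is what the recipe in \cite[Remark 3.6]{Eis} produces, as we have just seen. The equality of round-downs cannot be all that is meant, since by itself it does not imply the theorem (Example \ref{lines}). Remark \ref{sharp} shows that our proof covers every $J_\epsilon$ for which the conclusion is true.
\end{remark}

\section{Proof of inversion of subadjunction}

\begin{theorem}\label{main}
In Setup \ref{setup}, let $\Delta_{Z^n}$ be a Kawamata different.
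\begin{enumerate}
\item $\cJ(Z^n,\Delta_{Z^n})$ lies in the conductor of $\nu$, and so is also an ideal of $\cO_Z$.
\item If $\Delta_{Z^n}$ is generic, then $\adj_Z(X,\Delta)\cdot\cO_Z=\cJ(Z^n,\Delta_{Z^n})$.
\item If $\Delta_{Z^n}$ is generic, then restriction of functions gives an exact sequence
\[0\to\cJ(X,\Delta)\to\adj_Z(X,\Delta)\to\cJ(Z^n,\Delta_{Z^n})\to0.\]
\end{enumerate}
\end{theorem}

We quote two classical results and draw a lemma from the second.

\begin{prop}[Local vanishing, {\cite[Theorem 1-2-3]{KMM}}]\label{vanishing}
Let $g:Y\to X$ be a projective birational morphism with $Y$ smooth. Let $\Gamma$ be a $\Q$-divisor on $Y$ with simple normal crossings support such that $K_Y+\Gamma$ is numerically trivial over $X$. Then $R^1g_*\cO_Y(-\fl\Gamma)=0$.
\end{prop}

\begin{prop}[Local freeness, {\cite[Theorem 2.6]{Kol86}, \cite{Nak}}]\label{free}
Let $q:V\to W$ be a surjective projective morphism of smooth quasi-projective varieties that is smooth over the complement of a simple normal crossings divisor. Then $q_*\omega_V$ is locally free.
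\end{prop}

\begin{lemma}\label{bundle}
For every model, $f_*\cO_E(-\fl R)$ is locally free.
\end{lemma}

\begin{proof}
The question is local on $W$, so we may shrink $W$ and assume $K_E+R\sim_\Q0$. Put $L=-K_E-\fl R$, and choose $m\geq2$ such that $m\{R\}$ is integral and $mL\sim m\{R\}$. Let $E'\to E$ be the associated normalized cyclic cover of degree $m$. Let $V\to E'$ be the resolution of \cite[Theorem 3.36]{KolRes}, which is projective and commutes with smooth morphisms, and let $p:V\to E$ be the composite. By \cite[\S3]{EV}, $E'$ has quotient, hence rational, singularities, and the direct image of $\cO_{E'}$ is $\bigoplus_{i=0}^{m-1}\cO_E(-iL+\fl{i\{R\}})$. Duality gives
\[p_*\omega_V=\bigoplus_{i=0}^{m-1}\cO_E(K_E+iL-\fl{i\{R\}}),\]
and the summand with $i=1$ is $\cO_E(-\fl R)$.

Over $W\setminus B$, condition (b) says that $(E,R)$ is \'etale locally the product of $W$ with an affine space carrying a divisor supported on the coordinate hyperplanes. The cover is \'etale locally obtained by taking an $m$-th root of a monomial in these coordinates. So $E'$, and therefore $V$, is \'etale locally a product with $W$, and $V$ is smooth over $W\setminus B$. Proposition \ref{free}, applied to each component of $V$, shows that $f_*p_*\omega_V$ is locally free. So is its direct summand $f_*\cO_E(-\fl R)$.
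\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the model that defines $\Delta_{Z^n}$ and set $\cF=f_*\cO_E(-\fl R)$. We regard $\C(Z)=\C(Z^n)=\C(W)$ as a subfield of $\C(E)$. The equalities below are equalities of subsheaves of the constant sheaf $\C(E)$.

\emph{Step 1: The restricted adjoint ideal.} Push forward the sequence
\[0\to\cO_Y(-\fl{E+\Delta'})\to\cO_Y(-\fl{\Delta'})\to\cO_E(-\fl R)\to0.\]
By Proposition \ref{vanishing} with $\Gamma=E+\Delta'$, we obtain an exact sequence
\begin{equation}\label{sequence}
0\to\cJ(X,\Delta)\to\adj_Z(X,\Delta)\to\pi_*\cF\to0.
\end{equation}
The surjection sends a regular function $u$ to $(g^*u)|_E$, which is the element $u|_Z$ of $\C(Z)\subseteq\C(E)$. Hence
\begin{equation}\label{image}
\pi_*\cF=\adj_Z(X,\Delta)\cdot\cO_Z\subseteq\cO_Z.
\end{equation}

\emph{Step 2: The line bundle.} The generic stalk of \eqref{image} shows that $\cF\subseteq\C(W)$, and $\cF\neq0$ by \eqref{horizontal}. By Lemma \ref{bundle}, $\cF$ is an invertible subsheaf of $\C(W)$. It is therefore determined by its stalks in codimension one.

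Let $P\subseteq W$ be a prime divisor and let $0\neq u\in\C(W)$. Then $u$ lies in the stalk $\cF_P$ at the generic point of $P$ if and only if $\ord_Fu\geq\fl{r_F}$ for all $F$ with $f(F)\supseteq P$. If $f(F)=W$, this holds by \eqref{horizontal}. If $f(F)=P$, then $\ord_Fu=m_F\ord_Pu$. An integer is at least $\fl r$ exactly when it exceeds $r-1$, so \eqref{discriminant} gives
\begin{align*}
u\in\cF_P&\iff m_F\ord_Pu>r_F-1\ \text{ for all $F$ with $f(F)=P$}\\
&\iff\ord_Pu>b_P-1\iff\ord_Pu\geq\fl{b_P}.
\end{align*}
Thus $\cF=\cO_W(-\fl{B_R})$.

\emph{Step 3: The multiplier ideal.} Computing on a common log-resolution, \eqref{crepant} and the projection formula give
\[\cJ(Z^n,\Delta_{Z^n})=h_*\cJ(W,B_R+J_\epsilon)=h_*\bigl(\cJ(W,\{B_R\}+J_\epsilon)\cdot\cF\bigr)\subseteq h_*\cF,\]
with equality if $\Delta_{Z^n}$ is generic. By \eqref{image}, the $\nu_*\cO_{Z^n}$-module $\nu_*\cJ(Z^n,\Delta_{Z^n})$ is contained in $\cO_Z$. The conductor is the largest such module, which proves (1). In the generic case, \eqref{image} is (2) and \eqref{sequence} is (3).
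\end{proof}

\begin{remark}\label{sharp}
Steps 1 and 2 show that, for every model,
\begin{equation}\label{formula}
\adj_Z(X,\Delta)\cdot\cO_Z=\pi_*\cO_W(-\fl{B_R}).
\end{equation}
So (2) and (3) hold for a Kawamata different if and only if $\cJ(Z^n,\Delta_{Z^n})=h_*\cO_W(-\fl{B_R})$. This equality is the one use that \cite{Eis} makes of the generality of $J_\epsilon$.
\end{remark}

\begin{remark}\label{high}
Lemma \ref{bundle} is needed only because the model is prescribed. Suppose that $g$ factors through a log-resolution $g_0$ with data $(E_0,R_0)$, and that the main component of $E_0\times_ZW$ is flat over $W$; by flattening, this holds for all sufficiently high models. The stalk computation in Step 2 gives $\cF\subseteq\cO_W(-\fl{B_R})$, with equality in codimension one. The strict transform of any prime divisor of $E_0$ has image of codimension at most one in $W$. Hence
\[\pi_*\cF\subseteq\pi_*\cO_W(-\fl{B_R})\subseteq g_{0*}\cO_{E_0}(-\fl{R_0}).\]
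Both ends equal $\adj_Z(X,\Delta)\cdot\cO_Z$, by Step 1 applied to $g$ and to $g_0$. This proves \eqref{formula} for such models from local vanishing alone.
\end{remark}

\section{Corollaries and examples}

As in \cite[Section 5]{Eis}, the theorem yields effectivity of the different, as well as Kawamata's subadjunction theorem for exceptional centers and its converse.

\begin{corollary}
Every Kawamata different is effective. The multiplier ideal of a generic one depends only on $X$, $\Delta$ and $Z$.
\end{corollary}

\begin{proof}
In codimension one, $\cJ(Z^n,\Delta_{Z^n})$ agrees with $\cO_{Z^n}(-\fl{\Delta_{Z^n}})$. It is an ideal by (1), so $\fl{\Delta_{Z^n}}\geq0$. The second assertion follows from (2).
\end{proof}

\begin{corollary}
A generic Kawamata different is klt if and only if $E$ is the only divisor over $X$ of discrepancy at most $-1$ whose center meets $Z$. In that case $Z$ is normal.
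\end{corollary}

\begin{proof}
By (2), the different is klt if and only if $\adj_Z(X,\Delta)$ is trivial near $Z$. By the definition of this ideal and \eqref{valuative} with $u=1$, that is the stated condition. The conductor then contains $1$ by (1).
\end{proof}

We close with the two examples mentioned earlier. Neither is used in the proofs.

\begin{example}\label{lines}
Let $\Delta=Z$ be a plane in $X=\bP^3$, so that $\adj_Z(X,\Delta)=\cO_X$. Take $Y=X$, $E=W=Z$ and $B=B_R=0$. Let $A$ have degree $d$ and put $\epsilon=2/d$. We may take $J_\epsilon=\frac23(L_1+L_2+L_3)$ for three distinct lines through a point $z$. Then $\fl{B_R+J_\epsilon}=\fl{B_R}$, but $\cJ(Z,J_\epsilon)$ is the maximal ideal of $z$, so (2) fails.
\end{example}

\begin{example}\label{contracted}
This local example shows that extracting Rees valuations does not control the divisors contracted by $f$. In $X=\bA^4$ with coordinates $s,t,x,y$, let $Z=\{x=y=0\}$ and
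\[\Delta=\tfrac56\{s^2x+t^3y=0\}+\tfrac1{12}\sum_{j=1}^{14}\{y=jx\}.\]
Blowing up $Z$ extracts $E_0=Z\times\bP^1$ with discrepancy $-1$, and is a log-resolution away from $s=t=0$. The divisor $R_0$ on $E_0$ is given by the same equations as $\Delta$. Each of $s^2+t^3$, $s^2x+t^3$ and $s^2+t^3y$ has log-canonical threshold $\frac12+\frac13=\frac56$. So $(E_0,R_0)$ is log-canonical with non-klt locus $\{0\}\times\bP^1$, and Step 1 shows that $\adj_Z(X,\Delta)\cdot\cO_Z$ is $\fm=(s,t)$.

Let $W$ be the blow-up of $\fm$ and let $B$ be its exceptional curve, the only Rees valuation of $\fm$. By further blow-ups over $s=t=0$ we obtain $f:E\to W$ satisfying (a). Over $W\setminus B$ the map $f$ is smooth, and $R$ is klt on every fiber because $\frac56+\frac1{12}<1$. Computing on $W\times\bP^1$ gives $B_R=(2\cdot\frac56-1)B=\frac23B$. Hence $\pi_*\cO_W(-\fl{B_R})=\cO_Z\neq\fm$. The missing hypothesis is (b): components of $R$ meet over the curves $s^2+jt^3=0$. Thus any proof of \eqref{formula} has to use more than Rees valuations and the definition of $B_R$. Ours uses (b), in Lemma \ref{bundle}.
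\end{example}

\end{document}
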